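\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
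\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{Flat Fock bundles and harmonic maps\\ to pseudo-hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Hitchin representation into $\PSL_4(\R)$ is the monodromy of a flat Fock bundle. This is the first group of rank greater than two for which Fock bundles are shown to reach the whole Hitchin component. The proof rests on a Corlette--Donaldson theorem in indefinite signature: an irreducible orthogonal representation preserving a negative convex cone admits, for every complex structure on the surface, a unique equivariant harmonic map to the part of pseudo-hyperbolic space inside the cone. In every rank, this theorem also gives minimal surfaces with an alternating Frenet splitting for all Hitchin representations into $\SO_0(p,p+1)$. Finally, the positivity condition of the local theory of Fock bundles has to be given up: for every $n\geq 3$, some Hitchin representations into $\PSL_n(\R)$ are not the monodromy of any positive flat Fock bundle.
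\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Context}

Fix a closed oriented surface $S$ of genus $g\geq 2$ and put $\Gamma=\pi_1S$. The \emph{Hitchin component} \cite{Hit92} generalizes Teichm\"uller space to split real groups of higher rank. Its parametrization by Higgs bundles depends on a complex structure on $S$, and much work has gone into removing this dependence. Labourie \cite{Lab08} showed that every Hitchin representation preserves a minimal surface in the Riemannian symmetric space, which selects a complex structure. This surface is unique in rank two \cite{Lof01,Lab07,Lab17}. Sagman and Smillie \cite{SS}, following Markovi\'c \cite{Mar}, proved that uniqueness fails in every higher rank. The smallest group affected is $\PSL_4(\R)$.

Fock and Thomas \cite{FT} proposed higher complex structures as an alternative; see also \cite{Nol}. Kydonakis, Reid and Thomas \cite{KRT} turned this proposal into gauge theory. Their \emph{Fock bundles} carry a $1$-form $\Phi$ with commuting principal nilpotent values, and no complex structure is given in advance. One looks for a hermitian structure and a unitary connection $d_A$ such that the three-term connections
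\[
\lambda^{-1}\Phi+d_A+\lambda\Phi^*,\qquad \lambda\in\C^*,
\]
are all flat. They found solutions near the Fuchsian locus, under an open condition on the hermitian structure which they call \emph{positivity}. The monodromies of these solutions fill a neighborhood of the Fuchsian locus in the Hitchin component.

Like the nonabelian Hodge correspondence, this program has two halves. The first starts from a Fock bundle and asks for a hermitian structure. Chatzimarkou \cite{Cha} showed that, for $n\geq3$, existence and uniqueness of a positive solution cannot both hold for all $\SL_n(\C)$-Fock bundles. The second half corresponds to the theorem of Donaldson and Corlette \cite{Don,Cor}. It starts from a representation and asks:
\begin{center}
\emph{Which Hitchin representations are monodromies of flat Fock bundles?}
\end{center}
Away from the Fuchsian locus, the known examples come from cyclic Higgs bundles by regrouping the terms of the flat connection, as in \cite{Cha}. By \cite{Lof01,Lab07} these examples exhaust the Hitchin component for $n=3$. For $n\geq4$ they have positive codimension.

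We attack the second half through harmonic maps to the \emph{pseudo-hyperbolic spaces} $\HH^{p,q}$. For such targets the energy is in general unbounded above and below, and the usual existence and uniqueness arguments do not apply. There is a good theory of spacelike submanifolds of maximal dimension \cite{CTT,LTW,SST}, whose normal bundle is definite. The surfaces needed here have indefinite normal bundle. Surfaces of this kind were obtained by Nie \cite{Nie} from cyclic Higgs bundles. We are not aware of an earlier existence theorem for them which starts from a general representation.

\subsection{Results and structure}

Flat Fock bundles are defined in Section \ref{sec:fock}; we do not include positivity in the definition. Our main application is the following.

\begin{introthm}[Theorem \ref{thm:fock}]\label{A}
Every Hitchin representation $\Gamma\to\PSL_4(\R)$ is the monodromy of a flat $\PSL_4(\C)$-Fock bundle.
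\end{introthm}

The analytic input holds in every dimension and signature. Let $V$ be a real vector space with a non-degenerate symmetric bilinear form, and let
\[
\HH(V)=\{v\in V\mid \ip vv=-1\}
\]
be the quadric which double covers pseudo-hyperbolic space. A \emph{negative cone} is a non-zero closed convex cone $\cC\subset V$ with $\ip vw\leq0$ for all $v,w\in\cC$. Every $\HH^{p,q}$-convex cocompact representation in the sense of \cite{DGK} has a lift to $\mathrm O(V)$ preserving such a cone.

\begin{introthm}[Theorems \ref{thm:harmonic} and \ref{thm:energy}]\label{B}
Let $\rho:\Gamma\to\mathrm O(V)$ be irreducible and preserve a negative cone $\cC$. For every complex structure $X$ on $S$ there is a unique $\rho$-equivariant harmonic map $\widetilde X\to\HH(V)$ with image in $\cC$.

If $\rho$ is projective Anosov, the energy of this map is a smooth proper non-negative function on Teichm\"uller space. Its critical points are the complex structures for which the map is conformal.
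\end{introthm}

For real hyperbolic space the first assertion is the Donaldson--Corlette theorem. Our proof is different. The harmonic map equation reads $\Delta f=af$, which is linear once the function $a$ is known, and the cone makes it a principal eigenvalue problem. The constraint $\ip ff=-1$ then says that $a$ has the least integral among all potentials admitting a positive solution. This is a convex problem, in the spirit of Kingman \cite{Kin} and Donsker--Varadhan \cite{DV}.

In Section \ref{sec:osc} we combine the Rad\'o--Kneser--Choquet argument with total positivity to show that, for Hitchin representations, the harmonic map is non-degenerate to high order. Here and below, \emph{minimal} means of zero mean curvature.

\begin{introthm}[Theorem \ref{thm:frenet}]\label{C}
Let $\rho:\Gamma\to\SO_0(p,p+1)$ be a Hitchin representation. For every complex structure, the harmonic map $f$ is a spacelike immersion. At every point its successive osculating spaces give an orthogonal splitting
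\[
V=\R f\oplus N_1\oplus\dots\oplus N_p
\]
with planes $N_k$ that are alternately positive and negative definite. In particular $\rho$ preserves an immersed minimal surface with such a splitting.
\end{introthm}

This extends the alternating splitting of \cite{Nie} from the cyclic locus to the whole Hitchin component. The analogous statement for $\SO_0(3,3)\cong\PSL_4(\R)$ produces the Fock bundles of Theorem \ref{A} in Section \ref{sec:rank3}.

Section \ref{sec:positive} shows that Theorem \ref{A} becomes false if positivity is imposed. The obstruction also applies to the Fock bundles with covectors of \cite[Section 7]{KRT}, where $d_A$ is not required to be $\sigma$-invariant.

\begin{introthm}[Theorem \ref{thm:nogo}]\label{D}
The monodromy of a positive flat $\PSL_n(\C)$-Fock bundle, with or without covector, has systole at most $C_n\log g$. Hence for every $n\geq3$ some Hitchin representations are not the monodromy of any such bundle.
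\end{introthm}

The counterexample of \cite{Cha} concerns individual Fock fields. It leaves open that each representation is reached by a different field or with the help of a covector. Theorem \ref{D} excludes both possibilities.

Two limits of these results should be stated. We do not prove that the energy in Theorem \ref{B} has only one critical point, so Theorem \ref{A} is an existence theorem and not a parametrization. We also do not know whether Theorem \ref{A} holds for $\PSL_n(\R)$ with $n\geq5$.

\section{Preliminaries}

We recall flat Fock bundles in Subsection \ref{sec:fock}, record elementary facts on invariant cones in \ref{sec:cones}, and state the properties of limit curves that we use in \ref{sec:curves}.

\subsection{Flat Fock bundles}\label{sec:fock}

Let $G$ be a complex simple adjoint group. Following \cite{KRT}, a \emph{$G$-Fock bundle} is a triple $(P,\Phi,\sigma)$. Here $P$ is a principal $G$-bundle on $S$, and $\sigma$ is an involution of $\mathfrak g_P$ which on each fiber is the complexified Cartan involution of a split real form. The \emph{Fock field} $\Phi\in\Omega^1(S,\mathfrak g_P)$ satisfies $[\Phi\wedge\Phi]=0$ and $\sigma(\Phi)=-\Phi$, and $\Phi(v)$ is principal nilpotent for every non-zero real tangent vector $v$.

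\begin{definition}
A \emph{flat Fock bundle} is a Fock bundle together with a hermitian structure commuting with $\sigma$ and a unitary $\sigma$-invariant connection $d_A$ such that
\begin{equation}\label{eq:flat}
d_A\Phi=0,\qquad F(A)+[\Phi\wedge\Phi^*]=0.
\end{equation}
Its \emph{monodromy} is that of the flat connection $\Phi+d_A+\Phi^*$.
\end{definition}

A Fock field induces a complex structure on $S$, in which $\Phi=\Phi_1dz+\Phi_2d\bar z$ with $\Phi_1$ principal nilpotent and $\Phi_2$ not. The hermitian structure is \emph{positive} if $|[\Phi_2,\eta]|<|[\Phi_1,\eta]|$ whenever $[\Phi_1,\eta]\neq0$. In that case $d_A$ is the canonical connection of \cite[Section 4]{KRT}.

\subsection{Invariant cones}\label{sec:cones}

Let $\rho:\Gamma\to\mathrm O(V)$ be irreducible and preserve a negative cone $\cC$. Then $\cC$ spans $V$. It contains no line, because such a line would be orthogonal to $\cC$. Consequently
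\[
\cD=\{v\in V\mid \ip v\xi<0\text{ for all }\xi\in\cC\setminus\{0\}\}
\]
is an open properly convex cone, and $\cC=\{\xi\mid\ip v\xi\leq0\text{ for all }v\in\cD\}$. The Hilbert metric on $\PP(\cD)$ is
\begin{equation}\label{eq:hilbert}
d_H(v,w)=\sup_{\xi,\eta\in\cC\setminus\{0\}}\log\frac{\ip v\xi\ip w\eta}{\ip v\eta\ip w\xi}.
\end{equation}
It is proper and $\Gamma$-invariant. A \emph{section} will mean a smooth equivariant map $\widetilde S\to V$.

\begin{lemma}\label{lem:irred}
\begin{enumerate}
\item If $v$ is a section and $\ip v\xi\equiv0$ for one vector $\xi\neq0$, then $v=0$.
\item For a finite symmetric generating set of $\Gamma$ and $R>0$, the points of $\PP(\cD)$ moved a distance at most $R$ by each generator form a compact set.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case the values of $v$ span a proper invariant subspace.

For the second, suppose that such points have representatives $v_k$ converging to a non-zero $v\in\partial\cD$. The cone $\cC_v=\cC\cap v^\perp$ is non-zero. Fix $\eta$ in the interior of $\cC$. For a generator $\gamma$ and $\xi\in\cC$, formula \eqref{eq:hilbert} gives
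\[
\frac{\ip{v_k}{\gamma\xi}}{\ip{v_k}{\gamma\eta}}\leq e^R\,\frac{\ip{v_k}{\xi}}{\ip{v_k}{\eta}}.
\]
Both denominators have non-zero limits, so $\gamma\cC_v\subset\cC_v$. Thus $\cC_v$ spans a proper non-zero invariant subspace, a contradiction.
\end{proof}

\subsection{Limit curves}\label{sec:curves}

A projective Anosov representation $\rho:\Gamma\to\mathrm O(W)$ has a continuous equivariant limit curve $\xi:\partial\Gamma\to\PP(W)$ \cite{Lab06,GW}. Its points are null, no two distinct points are orthogonal, and it depends continuously on $\rho$. We need two further standard properties.
\begin{itemize}
\item[(A1)] Let $\ell_\rho(\gamma)$ be the logarithm of the spectral radius of $\rho(\gamma)$. For a fixed hyperbolic structure $X_0$ there is $c>0$ with $\ell_\rho\geq c\,\ell_{X_0}$.
\item[(A2)] If $\gamma_k\to t$ and $\gamma_k^{-1}\to t'$ in $\partial\Gamma$, then $\rho(\gamma_k)\to\xi(t)$ locally uniformly on $\PP(W)\setminus\PP(\xi(t')^\perp)$.
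\end{itemize}

A Hitchin representation into $\PSL_{N+1}(\R)$ is irreducible and Anosov, and has an equivariant curve of full flags $(\xi^1,\dots,\xi^N)$ with the following properties.
\begin{itemize}
\item[(H1)] It is a \emph{Frenet curve} \cite{Lab06}. This means that for distinct points $t_i$ and $\sum n_i\leq N+1$ the sum $\bigoplus\xi^{n_i}(t_i)$ is direct, and it tends to $\xi^{\sum n_i}(t)$ when all $t_i$ tend to $t$. The dual of a Frenet curve is Frenet \cite{Gui}.
\item[(H2)] It is \emph{positive} \cite{FG}. Given cyclically ordered points $t_0,\dots,t_k$, there is a basis in which the flag at $t_0$ is the one fixed by the lower unitriangular group, and for $j\geq1$ the flag at $t_j$ is the image of the standard flag under a lower unitriangular matrix $u_j$, with each $u_j^{-1}u_{j+1}$ totally positive.
\end{itemize}

We consider two families of orthogonal representations. The first consists of Hitchin representations into $\SO_0(p,p+1)$, acting on $W=\R^{2p+1}$. Here $\xi=\xi^1$ and $\xi^{2p}(t)=\xi(t)^\perp$. The second consists of Hitchin representations into $\PSL_4(\R)$, acting on $W=\Lambda^2\R^4$ with the wedge product, of signature $(3,3)$. Here $\xi$ is the Pl\"ucker image of $\xi^2$.

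In both cases, for the appropriate sign of the form, $\xi$ lifts to a continuous equivariant curve of rays with
\begin{equation}\label{eq:negative}
\ip{\xi(s)}{\xi(t)}<0\qquad(s\neq t).
\end{equation}
Indeed, this holds for Fuchsian representations, where the pairing is minus an even power of $s-t$, and it persists by connectedness; compare \cite{DGK}. We let $\cC$ be the closed convex cone generated by these rays, and $V$ its span.

In the first case $V=W$ is irreducible. In the second case $W$ is semisimple, and hence so is $V$. The attracting line of a non-trivial element lies in one irreducible summand of $V$, and its orbit is dense in the limit curve. So $V$ is irreducible. The form is non-zero on $V$ by \eqref{eq:negative}, and therefore non-degenerate. In both cases we are thus in the setting of Subsection \ref{sec:cones}.

\section{Harmonic maps to pseudo-hyperbolic spaces}

In this section $\rho:\Gamma\to\mathrm O(V)$ is irreducible and preserves a negative cone $\cC$. We fix a complex structure $X$ on $S$ with its hyperbolic metric, and write $\Delta=\operatorname{div}\operatorname{grad}$. A section with values in $\HH(V)$ is harmonic if and only if $\Delta f$ is pointwise proportional to $f$.

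\subsection{Positive solutions}

\begin{definition}
A \emph{positive solution} is a section $f$ with values in $\cD$ such that $\Delta f=af$ for some $a\in C^\infty(X)$. We call $a$ its \emph{potential} and $\theta=-\ip ff$ its \emph{weight}.
\end{definition}

For $\xi\in\cC\setminus\{0\}$ put $u_\xi=-\ip f\xi$ and $b_\xi=\log u_\xi$. These functions on $\widetilde X$ satisfy
\begin{equation}\label{eq:riccati}
\Delta u_\xi=au_\xi,\qquad \Delta b_\xi+|db_\xi|^2=a.
\end{equation}

\begin{lemma}\label{lem:start}
A non-zero section with values in $\cC$ which solves $\Delta f=af$ is a positive solution. There is a positive solution $f_0$ whose potential is a constant $\kappa$.
\end{lemma}

\begin{proof}
The function $u_\xi\geq0$ solves a linear elliptic equation, and it is not identically zero by Lemma \ref{lem:irred}. Hence it is positive, which proves the first claim.

Sections grow at most exponentially on $\widetilde X$. For large $k$, the operator $T=(k-\Delta)^{-1}$ on continuous sections is therefore given by integration against the positive Green function of $\widetilde X$. It is compact and preserves the cone of $\cC$-valued sections, as well as the non-empty interior of this cone. For $e$ in the interior, $Te-\varepsilon e$ lies in the cone for some $\varepsilon>0$, so $T$ has positive spectral radius. The Krein--Rutman theorem \cite{KR} gives an eigenvector in the cone.
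\end{proof}

Let $\Pi$ be the compact space of rays in $\cC$, and let $Z=(\widetilde X\times\Pi)/\Gamma$. This compact space is foliated by the images of the sets $\widetilde X\times\{\xi\}$. A function on $Z$ is \emph{admissible} if it is continuous together with its leafwise derivatives up to order two. A positive solution $f$ defines the leafwise operator
\[
L\phi=\Delta\phi+2\,db_\xi\cdot d\phi .
\]
A section $v$ defines the admissible function $\phi_v=\ip v\xi/\ip f\xi$, and \eqref{eq:riccati} gives
\begin{equation}\label{eq:doob}
L\phi_v=\phi_{\Delta v-av}.
\end{equation}
The measure in the next lemma is a harmonic measure in the sense of Garnett \cite{Gar,Can}.

\begin{lemma}\label{lem:measure}
Let $f$ be a positive solution. Then $f$ takes values in $\cC$, its weight is positive, and there is a positive measure $m$ on $Z$ with the following properties.
\begin{enumerate}
\item $\int L\phi\,dm=0$ for every admissible $\phi$.
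\item $\int\phi_v\,dm=-\int_X\ip vf$ for every section $v$. In particular $\int h\,dm=\int_Xh\theta$ for $h\in C^\infty(X)$.
\item The support of $m$ is a union of leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a section with $\Delta v=av$ is a constant multiple of $f$. By \eqref{eq:doob} and the strong maximum principle, $\phi_v$ equals its maximum $c$ along a whole leaf. So $\ip{v-cf}\xi\equiv0$ for some $\xi\neq0$, and $v=cf$ by Lemma \ref{lem:irred}.

Since $L\phi\leq0$ at a maximum of $\phi$, the image of $L$ misses the open convex cone of positive functions in $C(Z)$. The Hahn--Banach theorem gives a non-zero positive measure $m$ satisfying (1).

By \eqref{eq:doob}, the distribution $v\mapsto\int\phi_v\,dm$ vanishes on the image of $\Delta-a$. This operator is elliptic and formally self-adjoint for the pairing $\int_X\ip\cdot\cdot$. Hence the distribution equals $-\int_X\ip v{f'}$ for a non-zero smooth solution $f'$ of $\Delta f'=af'$, and $f'=cf$ with $c\neq0$. The distribution is non-negative on $\overline\cD$-valued sections, so $f'$ takes values in $\cC$. Thus $\ip{f'}{f'}\leq0$ and $\ip f{f'}<0$, which forces $c>0$ and $\theta>0$. Rescaling $m$ gives (2).

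For (3), take a small disc $D\subset\widetilde X$, so that $Z$ is $D\times\Pi$ over $D$. Represent $\Pi$ by a compact slice of $\cC$. For $\chi\in C_c^\infty(D)$ and continuous $\psi\geq0$ on $\Pi$ we have
\[
L(\chi\psi/u_\xi)=(\Delta\chi-a\chi)\,\psi/u_\xi .
\]
So the push-forward of $\psi u_\xi^{-1}m$ to $D$ is a non-negative solution of $\Delta k=ak$. It is either zero or everywhere positive. Hence over $D$ the support of $m$ is the product of $D$ with a closed subset of $\Pi$.
\end{proof}

The following comparison replaces the convexity of the energy in the Riemannian theory.

\begin{proposition}\label{prop:comparison}
Let $f$ be a positive solution with potential $a$ and weight $\theta$.
\begin{enumerate}
\item If $f'$ is a positive solution with potential $a'$, then $\int_Xa\theta\leq\int_Xa'\theta$. Equality holds only if $f'$ is a constant multiple of $f$.
\item If a section $v$ satisfies $\ip vf=0$ and $\Delta v-av=hf$ for some function $h$, then $v=0$.
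\end{enumerate}
\end{proposition}

\begin{proof}
The function $w=b'_\xi-b_\xi$ is admissible on $Z$, and \eqref{eq:riccati} gives $Lw=a'-a-|dw|^2$. By Lemma \ref{lem:measure},
\[
\int_X(a'-a)\theta=\int|dw|^2\,dm\geq0.
\]
In case of equality, $w$ is constant on some leaf. Then $\ip{f'-cf}\xi\equiv0$ for some $c$ and $\xi\neq0$, so $f'=cf$.

For (2) we have $L\phi_v=h$, hence $L(\phi_v^2)=2\phi_{hv}+2|d\phi_v|^2$. Since $\int\phi_{hv}\,dm=-\int_Xh\ip vf=0$, we get $\int|d\phi_v|^2\,dm=0$. As before, $v$ is a constant multiple of $f$. It is also orthogonal to $f$, so it vanishes.
\end{proof}

\subsection{A priori estimates}

The potential may change sign. Its negative part is controlled by the next lemma.

\begin{lemma}\label{lem:hardy}
The potential of a positive solution satisfies $\int_X(|d\psi|^2+a\psi^2)\geq0$ for all $\psi\in C^\infty(X)$.
\end{lemma}

\begin{proof}
Let $\psi_1>0$ be the ground state of $-\Delta+a$ on $X$, with eigenvalue $\lambda_1$. The set $\cC_1=\{\xi\in\cC\mid\ip\xi\xi\leq-1\}$ is non-empty, closed and invariant, and it does not contain $0$. For $x$ in a compact fundamental domain, $u_\xi(x)$ is comparable to a norm of $\xi\in\cC$. Therefore the invariant function $u_\xi(x)/\psi_1(x)$ attains a positive minimum on $\widetilde X\times\cC_1$. At the minimum,
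\[
a=\Delta u_\xi/u_\xi\geq\Delta\psi_1/\psi_1=a-\lambda_1 .
\]
Hence $\lambda_1\geq0$.
\end{proof}

Let $\chi$ be a smooth function on $X$ with $\chi^2<\theta$, supported in an open set to which $db_\xi$ descends. Multiplying \eqref{eq:riccati} by $\chi^2$ and integrating by parts gives
\[
\int\chi^2|db_\xi|^2\leq2\int a\chi^2+4\int|d\chi|^2 .
\]
Lemma \ref{lem:hardy}, applied to $\psi=\sqrt{\theta-\chi^2}$, bounds the first term on the right. We obtain
\begin{equation}\label{eq:local}
\int\chi^2|db_\xi|^2\leq2\int_Xa\theta+2\int_X\big|d\sqrt{\theta-\chi^2}\big|^2+4\int_X|d\chi|^2 .
\end{equation}
The right-hand side does not depend on $\xi$.

\begin{proposition}\label{prop:modulus}
Let $r_0\leq1$ be less than half the injectivity radius of $X$. If $f$ is a positive solution and $x,y\in\widetilde X$ are at distance $r<r_0$, then
\[
d_H(f(x),f(y))\leq\frac{C}{\sqrt{\log(r_0/r)}} .
\]
The constant $C$ depends only on $g$, on $r_0$, and on upper bounds for $\int_Xa\theta$ and for the $C^1$-norms of $\theta^{\pm1}$.
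\end{proposition}

\begin{proof}
Apply \eqref{eq:local} to a function $\chi$ supported in $B(x,2r_0)$ and equal to a small constant on $B(x,r_0)$. This bounds the Dirichlet integral of every $b_\xi$ on $B(x,r_0)$.

Given $\xi,\eta\in\cC\setminus\{0\}$, the function $w=b_\xi-b_\eta$ solves
\[
\Delta w+(db_\xi+db_\eta)\cdot dw=0,
\]
so it obeys the maximum and minimum principles. For $r\leq s\leq r_0$ we get
\[
|w(x)-w(y)|^2\leq\Big(\operatorname*{osc}_{\partial B(x,s)}w\Big)^2\leq8s\int_{\partial B(x,s)}|dw|^2 .
\]
Integrate against $ds/s$, then take the supremum over $\xi$ and $\eta$ and use \eqref{eq:hilbert}.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:harmonic}
There is a unique equivariant harmonic map $f:\widetilde X\to\HH(V)$ with image in $\cC$. It is also the unique one with image in $\cD$, and it depends smoothly on the metric of $X$.
\end{theorem}

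\begin{proof}
By Lemmas \ref{lem:start} and \ref{lem:measure}, the maps in question are exactly the positive solutions of weight $1$. If there are two of them, Proposition \ref{prop:comparison}(1) applies in both directions. So equality holds there, and the two maps coincide.

For existence, let $\theta_0$ be the weight of the solution $f_0$ of Lemma \ref{lem:start}, and put $\theta_t=(1-t)\theta_0+t$. Let $I$ be the set of $t\in[0,1]$ for which there is a positive solution of weight $\theta_t$. It contains $0$.

\emph{The set $I$ is open.} On sections with $\ip ff=-\theta_t$, the equation says that the component of $\Delta f$ orthogonal to $f$ vanishes. Its linearization at a solution acts on sections of $f^\perp$ by $v\mapsto(\Delta v-av)^\perp$. This operator has the principal symbol of the scalar Laplacian, so it has index zero on H\"older spaces. It is injective by Proposition \ref{prop:comparison}(2). The implicit function theorem applies, and the condition $f\in\cD$ is open. The same argument, together with uniqueness, gives smooth dependence on the metric.

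\emph{The set $I$ is closed.} Comparison with $f_0$ gives $\int_Xa\theta_t\leq\kappa\int_X\theta_t$. By Proposition \ref{prop:modulus} the solutions are equicontinuous for $d_H$, so each generator of $\Gamma$ moves the value at a base point a bounded distance. By Lemma \ref{lem:irred}, a compact subset of $\widetilde X$ is then mapped into a fixed compact subset of $\PP(\cC\cap\cD)$. The form is negative there, so the sections $f$ themselves are locally bounded and equicontinuous. They solve
\begin{equation}\label{eq:semilinear}
\Delta f=\theta_t^{-1}\big(\ip{df}{df}+\tfrac12\Delta\theta_t\big)f .
\end{equation}

Their gradients, measured in a fixed equivariant Riemannian norm, are bounded. Otherwise we rescale around a point of a fundamental domain where the gradient is largest. By \eqref{eq:semilinear} the rescaled maps have locally bounded gradient and Laplacian, so a subsequence converges in $C^1_{\mathrm{loc}}$ to a map with non-zero gradient at the origin. But the limit is constant by equicontinuity, a contradiction. Elliptic estimates now bound all derivatives, and limits of solutions are positive solutions.

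Hence $1\in I$.
\end{proof}

\subsection{Varying the complex structure}

The \emph{energy} of the harmonic map is $E(X)=\int_X\ip{df}{df}=\int_Xa$. It is non-negative by Lemma \ref{lem:hardy}. The next proof follows the scheme of \cite{SY,Lab08}, with \eqref{eq:local} in place of the positivity of the energy density.

\begin{theorem}\label{thm:energy}
The function $E$ is smooth on Teichm\"uller space, and $X$ is a critical point if and only if $\ip{f_z}{f_z}=0$. If $\rho$ satisfies \textup{(A1)}, then $E$ is proper. In particular it has a critical point.
\end{theorem}

\begin{proof}
Smoothness follows from Theorem \ref{thm:harmonic}. The Hopf differential $\ip{f_z}{f_z}dz^2$ is holomorphic, because $f_{z\bar z}$ is proportional to $f$. Since $f$ is a critical point of the energy, the usual first variation formula identifies $dE$ with a non-zero multiple of the Hopf differential.

Assume (A1) and consider the $X$ with $E(X)\leq E_0$. By the Perron--Frobenius theorem for cones, each $\rho(\gamma)$ has an eigenvector $\xi_\gamma\in\cC$ with eigenvalue $e^{\ell_\rho(\gamma)}$. Then
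\[
b_{\xi_\gamma}(\gamma x)=b_{\xi_\gamma}(x)-\ell_\rho(\gamma).
\]

Suppose that a simple closed geodesic $\gamma$ has a collar conformal to $[-M,M]\times\R/\mathbb Z$ with $M>1$. The form $db_{\xi_\gamma}$ descends to the collar. Apply \eqref{eq:local} to a cut-off function which equals $1/\sqrt2$ on $[-M+1,M-1]\times\R/\mathbb Z$ and has fixed profile at both ends. By conformal invariance,
\[
(M-1)\,\ell_\rho(\gamma)^2\leq2E_0+C .
\]
By (A1) the number $M$ is bounded. The collar lemma then bounds the injectivity radius of $X$ from below.

Proposition \ref{prop:modulus} now holds with uniform constants. Using $\xi_\gamma$ and $\xi_{\gamma^{-1}}$ in \eqref{eq:hilbert} gives $\ell_\rho(\gamma)\leq d_H(f(x),f(\gamma x))$ for all $x$. Applying this to powers of $\gamma$ we get $\ell_\rho\leq C\ell_X$, and hence $\ell_{X_0}\leq C'\ell_X$.

By Mumford's compactness theorem we can write $X=\varphi\cdot Y$, where $\varphi$ is a mapping class and $Y$ lies in a fixed compact set. Then $\ell_{X_0}(\varphi\gamma)\leq C''\ell_{X_0}(\gamma)$ for all $\gamma$. Only finitely many $\varphi$ satisfy this, so $E$ is proper.
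\end{proof}

\section{Osculating spaces}\label{sec:osc}

From now on $\rho$ belongs to one of the two families of Subsection \ref{sec:curves}, and $f:\widetilde X\to V\subset W$ is its harmonic map. We show that the derivatives of $f$ are as non-degenerate as the limit curve allows.

\subsection{Nodal lines}

Let $J^k_x\subset W$ be the span of the derivatives of $f$ at $x$ of order at most $k$. Since $\Delta f=af$, it is spanned by $f$ and the real and imaginary parts of $\partial_z^jf$ for $1\leq j\leq k$. Thus $\dim J^k_x\leq2k+1$.

We say that $\eta\in W$ \emph{alternates $2k$ times} if $\ip\eta{\xi(t)}$ takes strictly alternating signs at $2k$ cyclically ordered points. The next lemma is the argument of Rad\'o, Kneser and Choquet, in the form used for elliptic equations in \cite{Ale}.

\begin{lemma}\label{lem:rkc}
A vector orthogonal to $J^k_x$ either alternates $2k+2$ times or is orthogonal to the whole limit curve.
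\end{lemma}

\begin{proof}
Let $\eta\perp J^k_x$. Fix $\eta_0\in\cC\cap\cD$ and put $v=\ip f\eta/\ip f{\eta_0}$. This quotient of two solutions of $\Delta u=au$ obeys the maximum and minimum principles.

The image under $f$ of a compact fundamental domain is a compact subset of $\cD$, so it avoids every hyperplane $\xi(t')^\perp$. By (A2), $v$ extends continuously to the closed disc $\widetilde X\cup\partial\Gamma$, with boundary values $\ip{\xi(t)}\eta/\ip{\xi(t)}{\eta_0}$. If $v\equiv0$, then $\eta$ is orthogonal to the limit curve.

Otherwise $\ip f\eta$ vanishes at $x$ to a finite order $j\geq k+1$, and its leading term is a harmonic polynomial of degree $j$ \cite{HW}. So $2j$ short rays issue from $x$ on which $v$ has alternating signs. By the maximum principle, each ray can be continued inside its component of $\{v\neq0\}$ to a boundary point where $v$ has the same sign.

Two rays cannot lie in the same component. If they did, there would be a Jordan curve through $x$ on which $v$ has one weak sign and which encloses a ray of the other sign, contradicting the maximum principle. The $2j$ arcs are therefore disjoint away from $x$, and their endpoints occur in the same cyclic order as the rays.
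\end{proof}

\begin{proposition}\label{prop:nondeg}
Suppose that any $2k+1$ distinct points of the limit curve are linearly independent, and that no non-zero vector in their span alternates $2k+2$ times or is orthogonal to the limit curve. Then every $J^k_x$ is non-degenerate of dimension $2k+1$.
\end{proposition}

\begin{proof}
Let $U$ be such a span. By Lemma \ref{lem:rkc} we have $U\cap(J^k_x)^\perp=0$. So $\dim J^k_x=2k+1$, and the pairing between $U$ and $J^k_x$ is perfect. As $U$ is arbitrary, a non-zero vector of $J^k_x$ is orthogonal to at most $2k$ points of the curve. By Lemma \ref{lem:rkc}, a vector of $(J^k_x)^\perp$ is orthogonal to at least $2k+2$ points. Hence the two spaces meet trivially.
\end{proof}

\subsection{The groups $\SO_0(p,p+1)$}

The following lemma is a version for Frenet curves of Sylvester's bound on the number of real roots of a sum of powers of linear forms.

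\begin{lemma}\label{lem:sylvester}
Consider a Frenet curve in $\R\PP^N$ and distinct points $t_1,\dots,t_m$ with $m\leq N$. Let $\eta_j$ be a linear form with kernel $\xi^N(t_j)$. Then the $\eta_j$ are independent, and a non-zero combination $\eta$ of them vanishes on $\xi^1(t)$ for at most $m$ values of $t$.
\end{lemma}

\begin{proof}
Independence holds because the dual curve is Frenet. A multiple of a single $\eta_j$ vanishes only at $t_j$, which settles the case $m=1$.

Now let $m\geq2$, assume that $\eta$ is not a multiple of $\eta_m$, and put $H=\xi^N(t_m)$. Define $\xi_H^k(t)=\xi^{k+1}(t)\cap H$ for $t\neq t_m$, and $\xi_H^k(t_m)=\xi^k(t_m)$. This is a Frenet curve in $\PP(H)$, since it is dual to the projection of the dual curve from one of its points. By induction, $\eta$ has at most $m-1$ zeros on $\xi_H^1$.

Consider the function $\phi=\eta/\eta_m$ on $\xi^1$, defined on the interval $t\neq t_m$. Between two of its zeros it has a local extremum $s$. Arbitrarily close to $s$ there are points $s_1\neq s_2$ with $\phi(s_1)=\phi(s_2)$, which means that $\eta$ vanishes on $(\xi^1(s_1)+\xi^1(s_2))\cap H$. In the limit $\eta$ vanishes on $\xi^1_H(s)$. Moreover, if $\eta$ vanishes on $\xi^1(t_m)$, then it vanishes on $\xi^1_H(t_m)$. So $r$ zeros on $\xi^1$ produce at least $r-1$ zeros on $\xi^1_H$, and $r\leq m$.
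\end{proof}

\begin{theorem}\label{thm:frenet}
Let $\rho:\Gamma\to\SO_0(p,p+1)$ be Hitchin and let $X$ be any complex structure. For $1\leq k\leq p$, the space $N_k=J^k_x\cap(J^{k-1}_x)^\perp$ is a plane. It is positive definite for odd $k$ and negative definite for even $k$. If $X$ is a critical point of $E$, then $f$ is a spacelike minimal immersion.
\end{theorem}

\begin{proof}
The hypothesis of Proposition \ref{prop:nondeg} holds for $k<p$ by Lemma \ref{lem:sylvester}. It holds for $k=p$ because any $2p+1$ points of the curve span $V$. So all $J^k_x$ are non-degenerate of dimension $2k+1$.

The map $f$ depends continuously on $(\rho,X)$, together with its derivatives. Indeed, the implicit function theorem gives a nearby harmonic map for each nearby representation. This map still pairs negatively with the limit curve, so it is the map of Theorem \ref{thm:harmonic}. The signature of $J^k_x$ is therefore independent of $\rho$, $X$ and $x$.

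We compute it for a Fuchsian $\rho$ and the complex structure which it uniformizes. There $f(x)$ is the unit vector of $\mathrm{Sym}^{2p}\R^2$ in $\cC$ fixed by the stabilizer of $x$ in $\PSL_2(\R)$; this map is harmonic by symmetry. The plane $N_k$ is the real part of the sum of the weight spaces $\pm k$ of that stabilizer, and the invariant form alternates in sign on these planes.

Finally, a conformal harmonic immersion is minimal.
\end{proof}

\subsection{Tangent lines of a convex space curve}

We turn to $W=\Lambda^2\R^4$. For null $\eta$, the second statement below is a form of the fact that a line meets at most four tangent lines of a convex space curve; see \cite{SSS}. We need it for timelike vectors as well, and give a direct proof.

\begin{lemma}\label{lem:tangents}
Let $\rho:\Gamma\to\PSL_4(\R)$ be Hitchin.
\begin{enumerate}
\item No vector in the span of three points of the limit curve alternates four times.
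\item A non-zero $\eta\in W$ with $\ip\eta\eta\leq0$ does not alternate six times, and it is not orthogonal to five points of the limit curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Each statement involves finitely many points $t_0,\dots,t_k$, and we are free to choose which one is $t_0$. Take a basis $e_1,\dots,e_4$ and matrices $u_j$ as in (H2), and put $l_i=E_{i+1,i}$.

There is a path $u(s)$, $s\in\R$, passing through the $u_j$ in order and satisfying
\[
u'=u\,(c_1l_1+c_2l_2+c_3l_3),
\]
where the functions $c_i$ are positive and piecewise constant with finitely many pieces. To see this, recall that the totally positive unitriangular matrices are parametrized diffeomorphically by products of six exponentials $\exp(x_rl_{i_r})$ with $x_r>0$. By the implicit function theorem, a given one is still such a product after replacing each $l_i$ by $l_i+\varepsilon(l_1+l_2+l_3)$, for small $\varepsilon>0$.

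Identify $\Lambda^4\R^4$ with $\R$ by means of the basis. Put $\zeta(s)=u(s)(e_1\wedge e_2)$ and $\zeta(\infty)=e_3\wedge e_4$. For $\eta\in W$ define $m_{ij}(s)=u(s)(e_i\wedge e_j)\wedge\eta$. Then $m_{12}(s)=\zeta(s)\wedge\eta$ and $m_{34}=\zeta(\infty)\wedge\eta$, and
\begin{equation}\label{eq:ode}
\begin{aligned}
m_{12}'&=c_2m_{13},& m_{13}'&=c_1m_{23}+c_3m_{14},& m_{14}'&=c_1m_{24},\\
m_{23}'&=c_3m_{24},& m_{24}'&=c_2m_{34},& m_{34}'&=0.
\end{aligned}
\end{equation}
We also have the constant
\begin{equation}\label{eq:Q}
Q:=\tfrac12\,\eta\wedge\eta=m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23}.
\end{equation}

For $\eta=\zeta(\infty)$ we get $m_{12}\equiv1$, and the other $m_{ij}$ vanish. For $\eta=\zeta(r)$ we get $m_{34}=1$, and the other $m_{ij}$ vanish at $s=r$. In the latter case \eqref{eq:ode} shows that $m_{14}$, $m_{23}$ and $m_{12}$ are positive for $s\neq r$. So distinct points of $\zeta$ have positive wedge product. Comparing with \eqref{eq:negative} on triples of points, we see that $\ip\cdot\cdot$ is a negative multiple of the wedge product, and that the $\xi(t_j)$ are multiples of points of $\zeta$ with coefficients of one sign. In particular $\ip\eta\eta\leq0$ means $Q\geq0$.

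\emph{Proof of (1).} After changing the sign of $\eta$, at most one of its three coefficients is negative. We may thus write
\[
\eta=\lambda_0\zeta(\infty)+\lambda_1\zeta(r_1)+\lambda_2\zeta(r_2),\qquad\lambda_1,\lambda_2\geq0,
\]
and we may assume $\lambda_1+\lambda_2>0$. Then $m_{34}>0$ and $m_{14},m_{23}\geq0$. So $m_{13}$ is non-decreasing, and $\{m_{12}<0\}$ is an interval. Hence $\eta$ does not alternate four times.

\emph{Proof of (2), six alternations.} Suppose that $Q\geq0$ and that $\eta$ alternates six times. Choose $t_0$ among the six points so that $m_{34}>0$. Then $m_{12}$ takes the signs $-,+,-,+,-$, and it tends to $+\infty$ as $s\to\pm\infty$. So it has three negative local minima.

At each of them $m_{13}=0$, and \eqref{eq:Q} gives $m_{14}m_{23}=Q-m_{12}m_{34}>0$. If both factors were negative, the point would be a strict local maximum of $m_{12}$. So both are positive.

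The function $m_{24}$ is strictly increasing. Hence $m_{14}$ and $m_{23}$ both decrease up to its zero and increase afterwards. The set where both are positive therefore has at most two components. On each of them $m_{13}$ is strictly increasing, so it has at most one zero there. This is a contradiction.

\emph{Proof of (2), five zeros.} Suppose that $Q\geq0$ and that $\eta$ is orthogonal to five points. Then $m_{34}=0$ and $m_{12}$ has four zeros, so $m_{13}$ has three zeros. At each of these $m_{14}m_{23}=Q\geq0$. The function $m_{24}$ is constant, and we may assume $m_{24}\geq0$.

If $m_{24}>0$, then $m_{14}$ and $m_{23}$ are strictly increasing. The set where their product is non-negative consists of two half-lines, and $m_{13}$ is strictly monotone on each. So $m_{13}$ has at most two zeros, which is impossible.

Hence $m_{24}=0$, and $m_{14},m_{23}$ are constants of the same weak sign. Both vanish, since otherwise $m_{13}$ would be strictly monotone. Then $m_{13}$ and $m_{12}$ vanish identically, and $\eta=0$.
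\end{proof}

\section{Flat Fock bundles for $\PSL_4(\R)$}\label{sec:rank3}

Let $\rho:\Gamma\to\PSL_4(\R)$ be a Hitchin representation. By Theorem \ref{thm:energy} the energy has a critical point $X$. We build a flat Fock bundle from the corresponding conformal harmonic map $f$.

\subsection{The minimal surface}

\begin{proposition}\label{prop:surface}
The map $f$ is a spacelike minimal immersion into $\HH(W)$. At each point there is an orthogonal splitting
\begin{equation}\label{eq:split}
W=\R f\oplus N_1\oplus N_2\oplus N_3 .
\end{equation}
Here $N_1$ is the tangent plane, $N_2$ is a negative definite plane spanned by the second fundamental form, and $N_3$ is a positive definite line.
\end{proposition}

\begin{proof}
By \eqref{eq:negative}, three distinct points of the limit curve have an invertible Gram matrix. Together with Lemma \ref{lem:tangents}(1), this gives the hypothesis of Proposition \ref{prop:nondeg} for $k=1$. So $N_1=df(T_x\widetilde X)$ is a non-degenerate plane. By conformality the induced metric is $a/2$ times the hyperbolic metric. Thus $a$ has no zero, and $a>0$ because $\int_Xa\geq0$.

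The normal space $(J^1_x)^\perp$ then has one positive and two negative directions. It contains $N_3:=(J^2_x)^\perp$, which has dimension at least one. By Lemmas \ref{lem:rkc} and \ref{lem:tangents}(2), $N_3$ is positive definite. So $N_3$ is a line, and its orthogonal complement $N_2$ in the normal space is a negative definite plane. Since $J^2_x=J^1_x\oplus N_2$, this plane is spanned by the second fundamental form.
\end{proof}

\subsection{The Fock field}

\begin{theorem}\label{thm:fock}
Every critical point $X$ of $E$ determines a flat $\PSL_4(\C)$-Fock bundle with monodromy $\rho$ and induced complex structure $X$. In particular, every Hitchin representation into $\PSL_4(\R)$ is the monodromy of a flat Fock bundle.
\end{theorem}

\begin{proof}
Let $P$ be the flat $\PSL_4(\C)$-bundle of $\rho$, and let $W_\rho$ be the flat real vector bundle with fiber $W$. Denote the flat connection by $\nabla$. The adjoint bundle of $P$ is $\mathfrak{so}(W_\rho\otimes\C)$.

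\emph{The involutions.} The subbundles $W^+=N_1\oplus N_3$ and $W^-=\R f\oplus N_2$ are positive and negative definite. Conjugation by the map which is $\pm1$ on $W^\pm$ is a Cartan involution of $\mathfrak{so}(W_\rho)$. Let $\sigma$ be its complex linear extension. Composing $\sigma$ with complex conjugation gives a hermitian structure which commutes with $\sigma$. For an element $Y$ with $\sigma(Y)=-Y$ we have $Y^*=\bar Y$.

Write $\nabla=d_A+\Psi$, where $d_A$ is the block diagonal part for the splitting \eqref{eq:split}. The connection $d_A$ is real and preserves $W^\pm$, so it is unitary and $\sigma$-invariant. We have $\nabla f\in N_1$, and the second fundamental form lies in $N_2$. So $\Psi$ only connects consecutive summands of \eqref{eq:split}. Therefore $\sigma(\Psi)=-\Psi$, and the flatness of $\nabla$ splits into
\begin{equation}\label{eq:gc}
d_A\Psi=0,\qquad F(A)+\tfrac12[\Psi\wedge\Psi]=0 .
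\end{equation}

\emph{A grading.} Choose local null frames $\bt$ of $df(T^{1,0}X)$ and $\be$ of a null line in $N_2\otimes\C$, with $\ip\bt{\bar\bt}=1$ and $\ip\be{\bar\be}=-1$. Let $\bn$ be a local unit section of $N_3$. Define $1$-forms $\alpha_i$ by
\[
\Psi f=\alpha_1\bt+\bar\alpha_1\bar\bt,\qquad
\Psi\bt=\bar\alpha_1f+\alpha_2\be+\bar\alpha_4\bar\be,\qquad
\Psi\bn=\alpha_3\be+\bar\alpha_3\bar\be .
\]
The form $\alpha_1$ is of type $(1,0)$ and has no zero. Since $f_{z\bar z}$ is proportional to $f$, the forms $\alpha_2$ and $\bar\alpha_4$ are also of type $(1,0)$.

The normal part of $f_{zz}$ is a non-zero multiple of $\alpha_2(\partial_z)\be+\bar\alpha_4(\partial_z)\bar\be$. Its real and imaginary parts span $N_2$, so $|\alpha_2|\neq|\alpha_4|$. We choose the null line $\C\be$ so that $|\alpha_2|>|\alpha_4|$. This defines it globally, and $\alpha_2$ has no zero.

Give $\bar\be,\bar\bt,f,\bn,\bt,\be$ the degrees $2,1,0,0,-1,-2$. This grading of $W_\rho\otimes\C$ is parallel for $d_A$. Write $u\wedge v$ for the endomorphism $w\mapsto\ip uwv-\ip vwu$. Then $\Psi=\Phi+\bar\Phi$, where
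\begin{equation}\label{eq:Phi}
\Phi=\alpha_1\,\bt\wedge f+\alpha_2\,\bar\bt\wedge\be+\alpha_3\,\bn\wedge\be+\alpha_4\,\bt\wedge\be .
\end{equation}
The four terms have degrees $-1,-1,-2,-3$. So $\Phi$ is the part of $\Psi$ of negative degree, and it is globally defined. It satisfies $\sigma(\Phi)=-\Phi$ and $\Phi^*=\bar\Phi$.

\emph{The field $\Phi$ is a Fock field.} Among the four endomorphisms in \eqref{eq:Phi}, the only pair with non-zero bracket is formed by the first two. Their coefficients are both of type $(1,0)$, so $[\Phi\wedge\Phi]=0$.

For a complex tangent vector $v$, the endomorphism $\Phi(v)$ lowers the degree. A fourfold product can be non-zero only along the chain $\bar\be\mapsto\bar\bt\mapsto f\mapsto\bt\mapsto\be$, and
\[
\Phi(v)^4\,\bar\be=\alpha_1(v)^2\alpha_2(v)^2\,\be .
\]
A nilpotent element of $\mathfrak{so}_6(\C)$ is principal exactly when its fourth power is non-zero. So $\Phi(v)$ is principal nilpotent unless $v\in T^{0,1}X$. In particular this holds for all non-zero real $v$, and the induced complex structure is $X$.

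\emph{Flatness.} Since the grading is parallel, the first equation of \eqref{eq:gc} gives $d_A\Phi=0$. Since $[\Phi\wedge\Phi]=0$, the second one becomes $F(A)+[\Phi\wedge\Phi^*]=0$. These are the equations \eqref{eq:flat}. Finally $\Phi+d_A+\Phi^*=\nabla$ has monodromy $\rho$.
\end{proof}

\subsection{Open questions}

For the Fock bundles just constructed, the monodromy of $\lambda^{-1}\Phi+d_A+\lambda\Phi^*$ is real for $|\lambda|=1$, and it is Hitchin by continuity. A positive answer to the following question would make this loop of representations, and the higher complex structure of $\Phi$, canonical.

\begin{question}
For a Hitchin representation into $\PSL_4(\R)$, does $E$ have a unique critical point?
\end{question}

Our construction uses that only one bracket in \eqref{eq:Phi} is non-zero. This fails for the longer splittings of Theorem \ref{thm:frenet}.

\begin{question}
Is every Hitchin representation into $\PSL_n(\R)$, $n\geq5$, the monodromy of a flat Fock bundle?
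\end{question}

\section{Positive hermitian structures}\label{sec:positive}

We now show that positivity confines the monodromy. The involution $\sigma$ plays no role, so the argument includes covectors. A Fock bundle is topologically trivial \cite[Section 3]{KRT}. We may therefore work on a hermitian vector bundle $\mathcal E$ of rank $n$ with trivial determinant, equipped with a positive Fock field $\Phi$ and a unitary connection satisfying \eqref{eq:flat}.

\subsection{A bound for the energy}

\begin{proposition}\label{prop:bound}
There is a constant $C_n$, depending only on $n$, such that
\[
\int_S\big(|\Phi_1|^2+|\Phi_2|^2\big)\,i\,dz\wedge d\bar z\leq C_n(g-1).
\]
\end{proposition}

\begin{proof}
Let $\cF_k=\ker\Phi_1^k$, with orthogonal projection $\pi_k$. The field $\Phi_1$ identifies $\cF_{k+1}/\cF_k$ with $(\cF_k/\cF_{k-1})\otimes K$, so $\deg\cF_k=-k(n-k)(g-1)$. For a $1$-form $Y=Y_1dz+Y_2d\bar z$ with values in homomorphisms, put
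\[
\{Y\}=i\tr(Y\wedge Y^*)=\big(|Y_1|^2-|Y_2|^2\big)\,i\,dz\wedge d\bar z .
\]
Let $B_k=(1-\pi_k)\,d_A|_{\cF_k}$ be the second fundamental form of $\cF_k$. Since $\cF_k$ is $\Phi$-invariant, the Chern--Weil formula and \eqref{eq:flat} give
\begin{equation}\label{eq:cw}
\int_S\{[\pi_k,\Phi]\}+\int_S\{B_k\}=2\pi k(n-k)(g-1).
\end{equation}

\emph{Step 1: the form $\{B_k\}$ is non-negative.} Locally $\Phi_2=\sum_{j\geq2}\mu_{j+1}\Phi_1^j$. Define an operator $D$ on $\End(\mathcal E)$ by
\[
D(Y)=\sum_{j\geq2}\mu_{j+1}\sum_{r+s=j-1}\Phi_1^r\,Y\,\Phi_1^s .
\]
It commutes with $\operatorname{ad}_{\Phi_1}$, it is symmetric for the trace pairing, and $[\Phi_2,Y]=D[\Phi_1,Y]$.

Let $\mathfrak b$ be the algebra of endomorphisms preserving the flag, and $\mathfrak n$ its nilradical. Then $\mathfrak n=[\Phi_1,\mathfrak b]$, so positivity says that $D$ has norm at most $1$ on $\mathfrak n$. The subspace $\Hom(\mathcal E/\cF_k,\cF_k)\subset\mathfrak n$ is $D$-invariant. Its isometric dual under the trace is the quotient $\Hom(\cF_k,\mathcal E/\cF_k)$ of $\End(\mathcal E)$. Hence $D$ also induces an operator of norm at most $1$ on this quotient.

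Take a local frame in which $\Phi_1$ is constant, and write $d_A=d+A_1dz+A_2d\bar z$. The equation $d_A\Phi=0$ becomes
\[
[A_2-DA_1,\Phi_1]=\partial_z\Phi_2\in\mathfrak n .
\]
The centralizer of $\Phi_1$ lies in $\mathfrak b$, so $A_2-DA_1\in\mathfrak b$. Passing to the quotient, $B_k(\partial_{\bar z})=D\,B_k(\partial_z)$. Therefore $\{B_k\}\geq0$.

\emph{Step 2: a pointwise inequality.} Take an orthonormal frame adapted to the flag. The matrices $\Phi_1$ and $\Phi_2$ are strictly upper triangular. For $i<j$ put
\[
w_{ij}=|(\Phi_1)_{ij}|^2-|(\Phi_2)_{ij}|^2 .
\]
On real diagonal matrices $\eta$ consider the quadratic form
\[
q(\eta)=|[\eta,\Phi_1]|^2-|[\eta,\Phi_2]|^2=\sum_{i<j}w_{ij}(\eta_i-\eta_j)^2 .
\]
It is non-negative by positivity. Put $T=\sum_kq(\pi_k)$. Then $q(E_{ii})\leq4T$, because $E_{ii}=\pi_i-\pi_{i-1}$. The number $-w_{ij}$ is the $q$-product of $E_{ii}$ and $E_{jj}$, so $|w_{ij}|\leq4T$.

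Let $\Phi_s^{(j)}$ denote the $j$-th superdiagonal of $\Phi_s$. We have just shown that
\[
|\Phi_1^{(j)}|^2\leq|\Phi_2^{(j)}|^2+4nT .
\]
For $H=\sum_k\pi_k$, the identity $[H,\Phi_2]=D[H,\Phi_1]$ reads $\sum_jj\,\Phi_2^{(j)}=D\sum_ll\,\Phi_1^{(l)}$. The operator $D$ moves each superdiagonal into strictly higher ones, and it has norm at most $1$ on $\mathfrak n$. Hence
\[
|\Phi_2^{(j)}|^2\leq\sum_{l<j}|\Phi_1^{(l)}|^2 .
\]
Induction on $j$ with these two inequalities gives $|\Phi_1|^2+|\Phi_2|^2\leq C_nT$.

Finally, $T\,i\,dz\wedge d\bar z=\sum_k\{[\pi_k,\Phi]\}$. By \eqref{eq:cw} and Step 1, its integral is at most $2\pi(g-1)\sum_kk(n-k)$.
\end{proof}

\subsection{Representations out of reach}

The \emph{length} of an element of $\PSL_n(\C)$ is $\log|\lambda_{\max}/\lambda_{\min}|$, where $\lambda_{\max}$ and $\lambda_{\min}$ are eigenvalues of largest and smallest modulus. The \emph{systole} of a representation is the infimum of the lengths of the images of non-trivial elements of $\Gamma$.

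\begin{theorem}\label{thm:nogo}
The monodromy of a positive flat $\PSL_n(\C)$-Fock bundle, with or without covector, has systole at most $C_n\log g$. For every $n\geq3$ there are Hitchin representations into $\PSL_n(\R)$ which are not the monodromy of any such bundle.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:bound}, the Riemannian metric $(|\Phi_1|^2+|\Phi_2|^2)|dz|^2$ has area at most $C_n(g-1)$. Gromov's inequality $\mathrm{sys}^2\leq Cg^{-1}(\log g)^2\,\mathrm{Area}$ \cite{Gro} gives a non-contractible loop of length at most $C_n'\log g$. Since $d_A$ is unitary, the logarithms of the norms of the holonomy along this loop and of its inverse are at most the integral of $|\Phi+\Phi^*|$ along the loop. This proves the first claim.

For the second, fix a pants decomposition of $S$. Zhang \cite{Zha} proved that for $n\geq3$ one can keep arbitrary prescribed Hitchin holonomies of the pants curves fixed up to conjugacy, and let the internal parameters diverge, so that the shortest length of a curve which is not a multiple of a pants curve tends to infinity. Choosing the pants curves long, we obtain Hitchin representations of arbitrarily large systole.
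\end{proof}

\end{document}
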